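\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\S}{{\mathcal S}}

\begin{document}

\title[The density of product-free sets]
{An asymptotic formula for the density of product-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(n)$ be the largest density of a set of residues modulo $n$ containing
no solution of $ab=c$. Kurlberg, Lagarias, and Pomerance found the order of
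magnitude of $1-\max_{n\le x}D(n)$ and asked for the optimal constant. We prove
an asymptotic formula for this quantity. The optimal constant is the value of
a variational problem; it is computable, and it lies between $2.15$ and $2.202$.
We also find the order of magnitude of $1-D(n)$ for every individual $n$, with
a sharp constant in closed form in the asymptotic lower bound.
\end{abstract}

\maketitle

\section{Introduction}

A subset $\S$ of $\Z/n\Z$ is called {\em product-free} if the product of two
of its members, distinct or not, never belongs to $\S$. Write $D(n)$ for the
largest density $|\S|/n$ of such a set. Taking preimages shows that
$D(n)\le D(N)$ whenever $n\mid N$. Throughout, $\log_k$ is the $k$-fold iterated
logarithm, $p$ is a prime, and
$$
\eta=1-\tfrac12\e\log2\approx0.057915.
$$

Pomerance and Schinzel~\cite{PS} proved that $D(n)<1/2$ unless there are six or
more primes whose squares divide $n$. Kurlberg, Lagarias, and
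Pomerance~\cite{KLP1} then found that $D(n)$ comes arbitrarily close to $1$:
their main theorem gives $1-D(n)\ll(\log_2n)^{-\eta}$ for infinitely many $n$.
In~\cite{KLP2} they proved that there are constants $c,C>0$ with
\begin{equation}\label{eq:old}
c<(1-D(n))(\log_2n)^{\eta}\sqrt{\log_3n}<C,
\end{equation}
the first inequality holding for all $n\ge20$ and the second for infinitely
many $n$. They left open the problem of the optimal constants, remarking that
the linear program behind the first inequality loses information.

Here we replace \eqref{eq:old} by an asymptotic formula. We show in
Theorem~\ref{thm:main} that
$$
1-\max_{n\le x}D(n)\sim
\frac{\Psi(\frac\e4\log_3x)}{(\log_2x)^{\eta}\sqrt{\log_3x}},
$$
where $\Psi$ is a continuous function of period $1$. Thus $\kappa=\min\Psi$ is
the asymptotically optimal value of both constants in \eqref{eq:old}. The
function $\Psi$ is given by a variational problem and can in principle be
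computed to any accuracy. We do not have a closed form for it, but we prove
that $2.15<\kappa<2.202$.

The formula comes from a result valid for each modulus separately. Let $n^*$ be
the largest squarefull divisor of $n$, and put
$$
L(n)=\log\frac{n^*}{\varphi(n^*)}=\sum_{p^2\mid n}\log\frac p{p-1}.
$$
We show in Theorem~\ref{thm:all} that
$1-D(n)\asymp\e^{-\eta L(n)}/\sqrt{1+L(n)}$ for {\em all} $n$. On this scale the
optimal constant in the lower bound, as $L(n)\to\infty$, does have a closed
form. In Section~\ref{sec:dens} we apply our results to the density of the
integers $n$ with $D(n)>u$, for which \cite{KLP1} gives a lower bound as
$u\to1^-$.

An additive relative of our problem asks for the largest sum-free subset of the
cube $\{1,\dots,n\}^d$. Keevash and Lim~\cite{KL}, following an approach of
Lepsveridze and Sun~\cite{LS}, showed by linear programming duality that a slab
between two hyperplanes is asymptotically optimal. Our proof of the asymptotic
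formula does not require an extremal set to be identified.

\section{The main theorem}

Our principal result is the following.

\begin{theorem}\label{thm:main}
There is a Lipschitz function $\Psi$ of period $1$, defined in \eqref{eq:Psi}
below and satisfying $2.15<\Psi<2.27$, such that for large $x$,
$$
\max_{n\le x}D(n)=1-
\frac{\Psi(\frac\e4\log_3x)+O\big((\log_4x)^{-1/14}\big)}
{(\log_2x)^{\eta}\sqrt{\log_3x}}.
$$
The same formula holds for the supremum of $D(n)$ over all $n$ with $n^*\le x$.
\end{theorem}

\begin{cor}\label{cor:main}
With $\kappa=\min\Psi$ we have
$$
\liminf_{n\to\infty}\,(1-D(n))(\log_2n)^{\eta}\sqrt{\log_3n}=\kappa,
\qquad 2.15<\kappa<2.202.
$$
\end{cor}

The numerical bounds are proved in Section~\ref{sec:num}. To describe the
variational problem, put
$$
z_1=\frac\e4,\qquad z_2=\frac\e2,\qquad
C_i=\frac1{|1-z_i|}\sqrt{\frac{z_i}{2\pi}}\quad(i=1,2).
$$
As noted in \cite{KLP1}, the function $Q(z)=z\log z-z+1$ has
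$Q(z_1)=Q(z_2)=\eta$. For $d\mid q$ let $\mu_q(d)=\varphi(q/d)/q$, the
proportion of residues modulo $q$ whose greatest common divisor with $q$ is $d$.

Let $q$ be squarefull. We call a pair $(t_1,t_2)$ of integer-valued functions on
the divisors of $q$ {\em admissible} if
$$
t_2(\gcd(uv,q))\le t_1(u)+t_1(v)\qquad\hbox{for all }u,v\mid q.
$$
For such a pair, set
$$
U_i=U_i(t_i)=\e^{(1-z_i)L(q)}\sum_{d\mid q}\mu_q(d)z_i^{-t_i(d)},
$$
and for real $\theta$ define
\begin{equation}\label{eq:Phi}
\Phi_q(\theta)=\inf_{(t_1,t_2)\ {\rm admissible}}
\big(C_1z_1^{\theta}U_1+C_2z_2^{2\theta}U_2\big).
\end{equation}
The substitution $(t_1,t_2)\mapsto(t_1+1,t_2+2)$ shows that $\Phi_q$ has period
$1$. Clearly $\Phi_q(\theta')\le\e^{|\theta'-\theta|}\Phi_q(\theta)$.
Finally, write $\ell_w={\rm lcm}(1,2,\dots,\lfloor w\rfloor)$.
We shall deduce Theorem~\ref{thm:main} from the next result.

\begin{theorem}\label{thm:each}
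Let $n$ be a positive integer, let $w\ge2$, and put $q=\gcd(n^*,\ell_w^2)$ and
$L=L(n)$. If $2\le L(q)\le\sqrt L$, then
$$
1-D(n)=\Big(\Phi_q(z_1L)+O\big((\log L(q))^{-1/14}\big)\Big)
\frac{\e^{-\eta L}}{\sqrt L},
$$
with an absolute implied constant.
\end{theorem}

Let us indicate why this is true. The sets in \cite{KLP1,KLP2} consist of the
residues having between $k$ and $2k$ prime factors in common with $n$, where
$k\approx z_1L$. We let the two thresholds depend on the common divisor with $q$,
and admissibility keeps the set product-free. The main task is the converse,
which is to extract an admissible pair from an arbitrary product-free set. To do
this we let each prime of $q$, apart from the smallest ones, stand for a random
block of primes of $n$. The blocks account for a proportion $1-\epsilon$ of the
$k$ or $2k$ prime factors, and we average over the remaining factors. An energy
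increment argument, of the kind familiar from Szemer\'edi's regularity
lemma~\cite{Sz}, supplies an $\epsilon$ for which the averaged set is still
nearly product-free. Random rounding then gives the thresholds.

We need four lemmas. The inequality in the first is implicit in \cite{PS} and
is proved, for $uv\mid n$, in \cite[Section 2]{KLP2}.

\begin{lemma}\label{lem:alpha}
For each $n$ there is a function $\alpha$ from the positive integers to $[0,1]$,
with $\alpha(u)$ depending only on $\gcd(u,n^*)$, such that
\begin{equation}\label{eq:alpha}
\alpha(u)>0\quad\Longrightarrow\quad\alpha(v)+\alpha(uv)\le1
\end{equation}
for all $u,v$, and
\begin{equation}\label{eq:defect}
1-D(n)\ge\sum_{d\mid n^*}\mu_{n^*}(d)(1-\alpha(d)).
\end{equation}
\end{lemma}
\begin{proof}
Let $\S\subset\Z/n\Z$ be product-free of density $D(n)$. For $u\mid n$ let $\T_u$
be the set of residues $a$ with $\gcd(a,n)=u$, and let
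$\alpha_0(u)=|\S\cap\T_u|/|\T_u|$. The sets $\T_u$ are the orbits of the unit
group, so multiplication by $a\in\T_u$ maps $\T_v$ onto $\T_{\gcd(uv,n)}$ with
fibers of equal size. If $\alpha_0(u)>0$ we may take $a\in\S$, and we get
$\alpha_0(v)+\alpha_0(\gcd(uv,n))\le1$.

The number $n'=n/n^*$ is squarefree and coprime to $n^*$, and
$$
D(n)=\sum_{s\mid n'}\mu_{n'}(s)\sum_{d\mid n^*}\mu_{n^*}(d)\alpha_0(sd).
$$
Choose $s$ for which the inner sum is at least $D(n)$, and set
$\alpha(u)=\alpha_0(s\gcd(u,n^*))$. Since $\gcd(s^2,n')=s$, we have
\eqref{eq:alpha}.
\end{proof}

Let $v_p(m)$ be the exponent of $p$ in $m$, and let
$\omega_i(m)=\sum_p\min(v_p(m),i)$. Thus $\omega_1=\omega$ counts distinct prime
factors. If $r$ is squarefull, then
\begin{equation}\label{eq:omega}
\omega_2(\gcd(mm',r))\ge\omega_1(m)+\omega_1(m')\qquad(m,m'\mid r).
\end{equation}
For $i=1,2$ we define a probability measure on the divisors of $r$ by
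$$
\mu_{r,i}(m)=\frac{\mu_r(m)z_i^{\omega_i(m)}}{Z_i(r)},\qquad
Z_i(r)=\sum_{m\mid r}\mu_r(m)z_i^{\omega_i(m)}.
$$

\begin{lemma}\label{lem:tilt}
Let $y\ge1$, let $r$ be squarefull with all prime factors greater than $y$, and
let $m$ have law $\mu_{r,i}$.
\begin{enumerate}
\item[(a)] We have $Z_i(r)=\exp((z_i-1)L(r)+O(1/y))$.
\item[(b)] The number $m$ is squarefree with probability $1-O(1/y)$, and
$\omega(m)$ has mean $z_iL(r)+O(1)$ and variance $O(L(r))$.
\item[(c)] If $L(r)\ge1$, then for every integer $j$,
$$
\Prob(\omega_i(m)=j)\le\frac{1+O(1/L(r))}{\sqrt{2\pi z_iL(r)}}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The sum $Z_i(r)$ is a product over $p\mid r$ of factors $1+(z_i-1)/p+O(p^{-2})$,
each at least $1/2$. This gives (a). The exponents $v_p(m)$ are independent,
with $\Prob(v_p=1)=z_i/p+O(p^{-2})$ and $\Prob(v_p\ge2)=O(p^{-2})$. This gives (b).
Put $c_p=\Prob(v_p=0)\Prob(v_p=1)$. The squared modulus of the characteristic
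function of $\min(v_p,i)$ at $\xi$ is at most $1-2c_p(1-\cos\xi)$. With
$V=\sum_{p\mid r}c_p=z_iL(r)+O(1)$, Fourier inversion and Laplace's method give
$$
\Prob(\omega_i(m)=j)\le\frac1{2\pi}\int_{-\pi}^{\pi}\e^{-V(1-\cos\xi)}\,d\xi
=\frac{1+O(1/V)}{\sqrt{2\pi V}},
$$
which proves (c).
\end{proof}

By \eqref{eq:omega} the pair $(-\omega_1,-\omega_2)$ is always admissible.
Part (a) and periodicity therefore show that
\begin{equation}\label{eq:bounded}
\Phi_q(\theta)\ll1,\qquad \Phi_q(\theta')-\Phi_q(\theta)\ll|\theta'-\theta|,
\end{equation}
uniformly in $q,\theta,\theta'$. The next lemma is our construction.

\begin{lemma}\label{lem:construct}
Let $q,r$ be coprime squarefull numbers, with $L(r)\ge1$ and all prime factors of
$r$ greater than $y\ge1$. Then, with $L=L(qr)$,
$$
1-D(qr)\le\Big(1+O\Big(\frac1y+\frac1{L(r)}\Big)\Big)
\Phi_q(z_1L)\frac{\e^{-\eta L}}{\sqrt{L(r)}}.
$$
\end{lemma}
\begin{proof}
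Let $(t_1,t_2)$ be admissible for $q$. Let $\S$ consist of the residues $a$
modulo $qr$ for which $d=\gcd(a,q)$ and $m=\gcd(a,r)$ satisfy
$$
\omega_1(m)\ge t_1(d),\qquad \omega_2(m)<t_2(d).
$$
If two residues satisfy the first condition, then by \eqref{eq:omega} and
admissibility their product fails the second. So $\S$ is product-free.

For a uniformly random residue, $d$ and $m$ are independent with laws $\mu_q$ and
$\mu_r$. By Lemma~\ref{lem:tilt}, the probability that $\omega_i(m)=j$ is at most
$$
\Big(1+O\Big(\frac1y+\frac1{L(r)}\Big)\Big)
\frac{\e^{(z_i-1)L(r)}z_i^{-j}}{\sqrt{2\pi z_iL(r)}}.
$$
Sum this over $j<t_1(d)$ if $i=1$ and over $j\ge t_2(d)$ if $i=2$, and average
over $d$. Up to the same error factor, the $i$th condition fails with
probability at most $C_i\e^{(z_i-1)L}U_i/\sqrt{L(r)}$. Since $Q(z_i)=\eta$ and
$z_i=iz_1$, we have $\e^{(z_i-1)L}=\e^{-\eta L}z_i^{iz_1L}$. The lemma follows on
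taking the infimum over $(t_1,t_2)$.
\end{proof}

The last lemma is a one-dimensional count, of the same kind as
\cite[Lemma 2.3]{LS}. For a positive integer $J$ put
$$
I_1=[-J,2J)\cap\Z,\qquad I_2=[-2J,J)\cap\Z.
$$

\begin{lemma}\label{lem:count}
If $A,A'\subset I_1$ and $B\subset I_2$, and $A+A'$ is disjoint from $B$, then
$|A|+|A'|+|B|\le6J$.
\end{lemma}
\begin{proof}
We may suppose that $A$ is nonempty. Let $j=\min A$, so that $-J\le j\le2J-|A|$.
No member of $j+A'$ is less than $-2J$, and at most $J+j$ of them are $J$ or
more. The others lie in $I_2\setminus B$. Hence
$|B|\le3J-(|A'|-J-j)\le6J-|A|-|A'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:each}]
Write $R=L(q)$. By Mertens' theorem $R\le\log_2w+O(1)$, so certainly $w\gg R$.
Apply Lemma~\ref{lem:construct} with $r$ the product of $p^2$ over the primes
$p>w$ dividing $n^*$. Then $qr\mid n$ and $L(r)=L-R$, so by \eqref{eq:bounded},
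$$
(1-D(n))\e^{\eta L}\sqrt L\le\Phi_q(z_1L)+O(1/R).
$$

For the reverse inequality we may assume, by \eqref{eq:bounded}, that $R$ is
large. Let $\alpha$ be as in Lemma~\ref{lem:alpha}, and put
$$
y=\log R,\qquad J=\lfloor\tfrac14\log y\rfloor,\qquad
k=\lfloor z_1L\rfloor,\qquad\theta=z_1L-k.
$$
Changing the meaning of $r$, write $q=q_0r$, where the primes of $q_0$ are at most
$y$ and those of $r$ exceed $y$. Put $L_0=L(q_0)$ and $\mu=\mu_{q_0}$, and note
that $\e^{L_0}\ll\log y$. Let $\D$ be the set of divisors of $\gcd(q_0,\ell_w)$.
Any other divisor of $q_0$ is divisible by a prime power exceeding $w$, so
$\mu(\D)\ge1-y/w=1-O(1/y)$. For $d,d'\in\D$ we have $dd'\mid\ell_w^2$, whence
\begin{equation}\label{eq:dd}
\gcd(dd',n^*)=\gcd(dd',q_0).
\end{equation}
Define the weights
$$
W_i(j)=\frac{\e^{(1-z_i)L_0}z_i^{i\theta-j}}{\sqrt{2\pi z_i}}
\qquad(i=1,2,\ j\in\Z).
$$
Since $-\log z_1=0.386\ldots$ and $\log z_2=0.306\ldots$, they satisfy
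\begin{equation}\label{eq:weights}
\sum_{j\in I_i}W_i(j)\ll y^{1/4},\qquad
\sum_{j<-J}W_1(j)+\sum_{j\ge J}W_2(j)\ll y^{-1/14}.
\end{equation}

\medskip\noindent{\em Step 1: Random primes.}
Let $\PP$ be the set of primes $p>y$ dividing $n^*$, and let
$\Lambda=\sum_{p\in\PP}1/p=L-L_0+O(1/y)$. Let $P_1,P_2,\dots$ be independent random
primes, each equal to $p\in\PP$ with probability $1/(p\Lambda)$, and write
$\Pi_h=P_1\cdots P_h$. Put
$$
K=\sum_{i=1}^2\sum_{d\in\D}\sum_{j\in I_i}
\mu(d)W_i(j)\big(1-\E\,\alpha(d\,\Pi_{ik+j})\big).
$$
We claim that
\begin{equation}\label{eq:K}
(1-D(n))\e^{\eta L}\sqrt L\ge K-O(y^{-3/4}).
\end{equation}

Let $d\in\D$, and let $h=ik+j$ with $j\in I_i$. For each $p\mid q_0$, either
$v_p(q_0)=v_p(n^*)$ or $v_p(d)<v_p(q_0)$. So if $m$ is a product of $h$ distinct
primes from $\PP$, then
$$
\mu_{n^*}(dm)=\mu(d)\frac{\e^{L_0-L}}m
=\mu(d)\e^{L_0-L}\frac{\Lambda^h}{h!}\Prob(\Pi_h=m).
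$$
As $h=z_iL+j-i\theta$, we have $(\Lambda/L)^h=\exp(-z_iL_0+O(1/y))$, and Stirling's
formula gives
$$
\e^{L_0-L}\frac{\Lambda^h}{h!}=(1+O(1/y))\,W_i(j)\frac{\e^{-\eta L}}{\sqrt L}.
$$
Also, $\Pi_h$ fails to be squarefree with probability at most
$h^2\sum_{p\in\PP}(p\Lambda)^{-2}\ll1/y$. The numbers $ik+j$ are distinct, so
keeping only these divisors $dm$ in \eqref{eq:defect} and using
\eqref{eq:weights}, we obtain \eqref{eq:K}. It remains to prove that
\begin{equation}\label{eq:goal}
\Phi_q(\theta)\le K+O(y^{-1/14}).
\end{equation}

\medskip\noindent{\em Step 2: The choice of $\epsilon$.}
For $0\le h\le2k-2J$ let
$$
{\mathcal E}(h)=\sum_{d\in\D}\sum_{j\in I_2}\mu(d)W_2(j){\mathcal E}_{d,j}(h),
\qquad
{\mathcal E}_{d,j}(h)=
\E\Big(\E\big[\alpha(d\,\Pi_{2k+j})\mid P_1,\dots,P_h\big]^2\Big).
$$
Each ${\mathcal E}_{d,j}$ is nondecreasing, and $0\le{\mathcal E}(h)\ll y^{1/4}$.
Consider the numbers $\epsilon=6^{-s}$ with $s$ an integer in $[1,y/8]$. They
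satisfy $\epsilon\ge R^{-1/4}$, so $\epsilon k\gg LR^{-1/4}$, which is much larger
than $J$. The corresponding intervals $[h_-,h_+]$, where
$$
h_-=\lfloor(2-3\epsilon)k\rfloor,\qquad h_+=\lfloor(2-\epsilon/2)k\rfloor,
$$
lie in $[0,2k-2J]$ and have disjoint interiors. We may therefore fix $\epsilon$
with
\begin{equation}\label{eq:energy}
{\mathcal E}(h_+)-{\mathcal E}(h_-)\ll y^{-3/4}.
\end{equation}

\medskip\noindent{\em Step 3: Blocks.}
Let $g=\lfloor(1-\epsilon)L/R\rfloor$. Let $X=(X_p)_{p\mid r}$ be a family of
independent copies of $\Pi_g$, independent also of $P_1,P_2,\dots$, and for
squarefree $m\mid r$ let $X_m=\prod_{p\mid m}X_p$. We write divisors of $q$ as
$u=dm$, with $d\mid q_0$ and $m\mid r$, and put $\nu_i(u)=\mu(d)\mu_{r,i}(m)$.
Say that $u$ has {\em type $i$} if $d\in\D$, $m$ is squarefree, and
$$
|g\omega(m)-i(1-\epsilon)k|\le i\epsilon k/4.
$$
By Lemma~\ref{lem:tilt}(b) and $R\le\sqrt L$, under $\nu_i$ the quantity
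$g\omega(m)$ has mean $i(1-\epsilon)k+O(L/\sqrt R)$ and variance $O(L^2/R)$.
Chebyshev's inequality gives
\begin{equation}\label{eq:type}
\nu_i\{u:u\hbox{ is not of type }i\}\ll1/y+R^{-1/2}\ll1/y.
\end{equation}
For type 1 we have $g\omega(m)\le(1-3\epsilon/4)k\le k-J$, and for type 2 we have
$h_-\le g\omega(m)\le h_+$. Thus for $u$ of type $i$ and $j\in I_i$ we may define
$$
\alpha_i(u,j)=\E\big[\alpha(dX_m\Pi_{ik+j-g\omega(m)})\mid X\big].
$$
Since $X_m$ is distributed as $\Pi_{g\omega(m)}$,
\begin{equation}\label{eq:mean}
\E\,\alpha_i(u,j)=\E\,\alpha(d\,\Pi_{ik+j}).
\end{equation}

For $u$ of type 2 and $j\in I_2$, define $\rho(u,j)\ge0$ by letting $\rho(u,j)^3$
be the conditional variance, given $X$, of
$$
\E\big[\alpha(dX_m\Pi_{2k+j-g\omega(m)})\mid X,P_1,\dots,P_{h_+-g\omega(m)}\big].
$$
Then
$$
\E\,\rho(u,j)^3={\mathcal E}_{d,j}(h_+)-{\mathcal E}_{d,j}(g\omega(m))
\le{\mathcal E}_{d,j}(h_+)-{\mathcal E}_{d,j}(h_-).
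$$
By H\"older's inequality, \eqref{eq:weights}, and \eqref{eq:energy},
\begin{equation}\label{eq:rho}
\sum_{u\ {\rm of\ type}\ 2}\ \sum_{j\in I_2}\nu_2(u)W_2(j)\,\E\,\rho(u,j)
\ll(y^{1/4})^{2/3}(y^{-3/4})^{1/3}=y^{-1/12}.
\end{equation}

Now fix $X$. Suppose that $u=dm$ and $u'=d'm'$ have type 1, that
$u''=\gcd(uu',q)$ has type 2, and that $j,j'\in I_1$ and $j''=j+j'\in I_2$.
We claim that
\begin{equation}\label{eq:key}
\min\big(\alpha_1(u,j),\ \alpha_1(u',j')+\alpha_2(u'',j'')-1\big)\le\rho(u'',j'').
\end{equation}
Since $r$ is squarefull, $u''=\gcd(dd',q_0)mm'$. Hence $mm'$ is squarefree and
$X_{mm'}=X_mX_{m'}$. Let $Y$ be the product of the first $k+j-g\omega(m)$ of the
primes $P_1,P_2,\dots$, and let $Y'$ be the product of the next
$k+j'-g\omega(m')$. By \eqref{eq:dd}, the random variable
$$
F=\E\big[\alpha(dX_mY\cdot d'X_{m'}Y')\mid Y\big]
$$
has mean $\alpha_2(u'',j'')$. Moreover
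$k+j+g\omega(m')\le(2-3\epsilon/4)k+2J\le h_+$, so $Y$ involves at most
$h_+-g\omega(mm')$ primes. Therefore the variance of $F$ is at most
$\rho(u'',j'')^3$. On the other hand, the event $\alpha(dX_mY)>0$ has probability
at least $\alpha_1(u,j)$. On this event \eqref{eq:alpha}, averaged over $Y'$, gives
$F\le1-\alpha_1(u',j')$. Thus
$$
\alpha_1(u,j)\max\big(0,\ \alpha_1(u',j')+\alpha_2(u'',j'')-1\big)^2
\le\rho(u'',j'')^3,
$$
which implies \eqref{eq:key}.

\medskip\noindent{\em Step 4: Rounding.}
Let $\xi$ be uniform in $(0,1)$ and independent of $X$. Put
\begin{align*}
A(u)&=\{j\in I_1:\alpha_1(u,j)>\xi\}&&\hbox{if $u$ has type 1},\\
B(u)&=\{j\in I_2:\alpha_2(u,j)-\rho(u,j)\ge1-\xi\}&&\hbox{if $u$ has type 2},
\end{align*}
and let these sets be empty for all other $u\mid q$. Let $u''=\gcd(uu',q)$, and
suppose that $j\in A(u)$, $j'\in A(u')$, and $j''=j+j'\in B(u'')$. Then
$$
\alpha_1(u,j)>\xi\ge\rho(u'',j''),\qquad
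\alpha_1(u',j')+\alpha_2(u'',j'')-1>\rho(u'',j''),
$$
contrary to \eqref{eq:key}. So by Lemma~\ref{lem:count} the functions
$$
s_1(u)=2J-|A(u)|,\qquad s_2(u)=|B(u)|-2J
$$
form an admissible pair. By \eqref{eq:omega}, so do the functions
$t_i(dm)=s_i(dm)-\omega_i(m)$. Inserting the latter pair in \eqref{eq:Phi} and using
Lemma~\ref{lem:tilt}(a), we find that for every value of $X$ and $\xi$,
\begin{equation}\label{eq:cost}
(1-O(1/y))\Phi_q(\theta)\le
\sum_{u\mid q}\nu_1(u)\sum_{j<s_1(u)}W_1(j)
+\sum_{u\mid q}\nu_2(u)\sum_{j\ge s_2(u)}W_2(j).
\end{equation}
The weight $W_1$ is increasing and $W_2$ is decreasing. Comparing sets of equal
size, we get
$$
\sum_{-J\le j<s_1(u)}W_1(j)\le\sum_{j\in I_1\setminus A(u)}W_1(j),\qquad
\sum_{s_2(u)\le j<J}W_2(j)\le\sum_{j\in I_2\setminus B(u)}W_2(j),
$$
and the remaining $j$ in \eqref{eq:cost} contribute $O(y^{-1/14})$ by
\eqref{eq:weights}. For $u$ of the appropriate type,
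$$
\Prob(j\notin A(u))=1-\E\,\alpha_1(u,j),\qquad
\Prob(j\notin B(u))\le1-\E\,\alpha_2(u,j)+\E\,\rho(u,j).
$$
By \eqref{eq:type}, \eqref{eq:mean}, and \eqref{eq:rho}, the expectation of the
right side of \eqref{eq:cost} is therefore at most
$K+O(y^{-3/4}+y^{-1/12}+y^{-1/14})$. In view of \eqref{eq:bounded}, this proves
\eqref{eq:goal} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
We prove everything except the numerical bounds. By Mertens' theorem,
$L(\ell_w^2)=\log_2w+\gamma+O(1/\log w)$, where $\gamma$ is Euler's constant.
Fix large $w<w'$, and apply Theorem~\ref{thm:each} to $n=\ell_T^2$ with $w$ and
with $w'$. As $T\to\infty$, the numbers $z_1L(\ell_T^2)$ increase to infinity by
steps tending to $0$, so they are dense modulo $1$. By continuity,
$$
\Phi_{\ell_w^2}(\theta)-\Phi_{\ell_{w'}^2}(\theta)\ll(\log_3w)^{-1/14}
$$
for all $\theta$. Thus $\Phi=\lim_{w\to\infty}\Phi_{\ell_w^2}$ exists, and
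\begin{equation}\label{eq:rate}
\Phi(\theta)=\Phi_{\ell_w^2}(\theta)+O\big((\log_3w)^{-1/14}\big).
\end{equation}
We define
\begin{equation}\label{eq:Psi}
\Psi(\theta)=\e^{-\eta\gamma}\,\Phi(\theta+z_1\gamma).
\end{equation}
This function has period $1$, and it is Lipschitz by \eqref{eq:bounded}.

Let $x$ be large and $T=\frac13\log x$. Given $n$ with $n^*\le x$, put
$N={\rm lcm}(n,\ell_T^2)$. At most $\log x/\log T$ primes greater than $T$ divide
$n^*$, so
$$
L(N)=\log_3x+\gamma+O(1/\log_2x).
$$
Choose $w\le T$ with $\sqrt{L(N)}-1\le L(\ell_w^2)\le\sqrt{L(N)}$. Then
Theorem~\ref{thm:each} and \eqref{eq:rate} give
$$
1-D(N)=\frac{\Psi(z_1\log_3x)+O\big((\log_4x)^{-1/14}\big)}
{(\log_2x)^{\eta}\sqrt{\log_3x}}.
$$
We always have $D(n)\le D(N)$. Equality holds for $n=N=\ell_T^2$, and this number
is at most $x$ by the prime number theorem. This proves the theorem.

The lower bound for the limit inferior in the corollary is the case $x=n$. For the
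upper bound, let $x\to\infty$ through values with $\Psi(z_1\log_3x)=\kappa$, and
take $n=\ell_T^2$.
\end{proof}

\begin{rem}\label{rem:comp}
Truncating $t_1$ to $[-J,2J]$ and $t_2$ to $[-2J,J]$ preserves admissibility, and
increases $U_1$ and $U_2$ by at most $O_q(z_2^{-J})$. So $\Phi_q(\theta)$ can be
found to any accuracy by a finite search. The constant in \eqref{eq:rate} is
effective, and hence $\Psi$ and $\kappa$ are computable. This procedure is far too
slow to be of practical use.
\end{rem}

\section{General moduli}

Put $\sigma=-\log z_1=\log(4/\e)$ and $\tau=\log z_2=\log(\e/2)$, so that
$\sigma+2\tau=1$, and let
$$
C_0=\Big(\frac{C_1}{2\tau}\Big)^{2\tau}\Big(\frac{C_2}{\sigma}\Big)^{\sigma}
\approx2.1878.
$$
In this section we show that $L(n)$ alone determines the size of $1-D(n)$.

\begin{theorem}\label{thm:all}
Uniformly for all positive integers $n$,
$$
1-D(n)\asymp\frac{\e^{-\eta L(n)}}{\sqrt{1+L(n)}}.
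$$
Moreover,
$$
\liminf_{L(n)\to\infty}\,(1-D(n))\,\e^{\eta L(n)}\sqrt{L(n)}=C_0,
$$
and the corresponding limit superior is strictly larger.
\end{theorem}

By the weighted inequality of the arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\min_{\theta}\big(C_1z_1^\theta U_1+C_2z_2^{2\theta}U_2\big)
=C_0U_1^{2\tau}U_2^{\sigma}.
\end{equation}
A lower bound for the right side is a discrete inequality of Pr\'ekopa--Leindler
type. We obtain one by a standard method for such inequalities, which combines
entropy with a coupling. Couplings play a similar part in \cite{LS,KL}. Define
$$
G(\xi)=2\tau Q(1+z_1\xi)+\sigma Q(1+z_2\xi)-(1-\eta)Q(1+\xi).
$$

\begin{lemma}\label{lem:entropy}
For all squarefull $q$ and all $\theta$,
$$
\Phi_q(\theta)\ge C_0\exp\bigg(\sum_{p\mid q}G\Big(\frac1{p-1}\Big)\bigg),
$$
and every term of the sum is positive.
\end{lemma}
\begin{proof}
Extend an admissible pair by $t_i(m)=t_i(\gcd(m,q))$ to all integers $m$ composed
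of primes dividing $q$. If such an $m$ is chosen with probability
$\e^{-L(q)}/m$, then $\gcd(m,q)$ has law $\mu_q$. Therefore
$$
U_i=\e^{-z_iL(q)}\sum_m\frac{z_i^{-t_i(m)}}m.
$$
Let $\xi_p=1/(p-1)$. Let $M_i$ be a random integer whose exponents $v_p(M_i)$, for
$p\mid q$, are independent geometric variables on $\{0,1,2,\dots\}$ with means
$z_i\xi_p$. A geometric variable of mean $x$ has generating function
$1/(1+x(1-s))$, and replacing $s$ by $(1+s)/2$ halves $x$. So if each prime factor
of $M_2$, counted with multiplicity, is assigned by a fair coin to one of two
factors, then both factors have the law of $M_1$. Admissibility gives
\begin{equation}\label{eq:couple}
\E\,t_2(M_2)\le2\,\E\,t_1(M_1).
\end{equation}

If $\pi_i$ is the law of $M_i$, then
$\log\sum_mF(m)\ge\E\log(F(M_i)/\pi_i(M_i))$ for every positive $F$, by Jensen's
inequality. The entropy of a geometric variable of mean $x$ is
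$h(x)=(1+x)\log(1+x)-x\log x$. Thus
\begin{align*}
\log U_i+(\log z_i)\,\E\,t_i(M_i)
&\ge\sum_{p\mid q}\big(h(z_i\xi_p)-z_i\xi_p\log p-z_i\log(1+\xi_p)\big)\\
&=\sum_{p\mid q}\big(Q(1+z_i\xi_p)-z_iQ(1+\xi_p)-\xi_pz_i\log z_i\big).
\end{align*}
Add these inequalities with weights $2\tau$ and $\sigma$. Using \eqref{eq:couple}
and the identities
$$
2\tau z_1\log z_1+\sigma z_2\log z_2=0,\qquad 2\tau z_1+\sigma z_2=1-\eta,
$$
we get $2\tau\log U_1+\sigma\log U_2\ge\sum_{p\mid q}G(\xi_p)$. With
\eqref{eq:amgm}, this is the stated bound.

For $p\le7$, direct evaluation gives
\begin{equation}\label{eq:G}
G(1)>0.0106,\quad G(\tfrac12)>0.0039,\quad G(\tfrac14)>0.0012,\quad
G(\tfrac16)>0.0006.
\end{equation}
For the other primes, note that $G(0)=G'(0)=0$ and that for $0\le\xi\le1/10$,
$$
(1+\xi)G''(\xi)\ge2\tau z_1^2+\frac{11\sigma z_2^2}{10+z_2}-(1-\eta)>0.03.
$$
Hence $G(\xi_p)>0$ for every $p$.
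\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $L=L(n)$ is large, we can choose $w$ in Theorem~\ref{thm:each} so that
$\sqrt L-1\le L(q)\le\sqrt L$. Lemma~\ref{lem:entropy} and \eqref{eq:bounded} then
give
$$
C_0-O\big((\log L)^{-1/14}\big)\le(1-D(n))\e^{\eta L}\sqrt L\ll1.
$$
Taking $u=v=1$ in \eqref{eq:alpha} shows that $\alpha(1)\le1/2$, so
$\e^{-L}/2\le1-D(n)\le1$ for all $n$. This covers bounded $L$ and proves the first
assertion.

Let $\theta_0$ attain the minimum in \eqref{eq:amgm} when $U_1=U_2=1$, so that
$C_1z_1^{\theta_0}=2\tau C_0$ and $C_2z_2^{2\theta_0}=\sigma C_0$. We claim that
there is a constant $F_0>1$ such that, if all primes of $q$ exceed $y$,
\begin{equation}\label{eq:osc}
\Phi_q(\theta_0)\le C_0+O(1/y),\qquad
\Phi_q(\theta_0+\tfrac12)\ge F_0C_0-O(1/y).
\end{equation}
This suffices. Indeed, for $n=\prod_{y<p\le T}p^2$ the numbers $z_1L(n)$ are dense
modulo $1$ as $T\to\infty$, so we may apply Theorem~\ref{thm:each} as above and
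then let $y\to\infty$.

The pair $(-\omega_1,-\omega_2)$ and Lemma~\ref{lem:tilt}(a) give the first
inequality in \eqref{eq:osc}. For the second, let $m,m'$ be independent with law
$\mu_{q,1}$. For squarefree $d\mid q$, Lemma~\ref{lem:tilt}(a) gives
$$
\Prob(mm'=d)=\frac{\e^{-2L(q)}(2z_1)^{\omega(d)}}{d\,Z_1(q)^2}
=(1+O(1/y))\mu_{q,2}(d).
$$
In particular $mm'$ is squarefree with probability $1-O(1/y)$. Given an admissible
pair, put $V=t_1(m)+\omega(m)-\frac12$ and $V'=t_1(m')+\omega(m')-\frac12$. At
$\theta=\theta_0+\frac12$, the expression minimized in \eqref{eq:Phi} is at least
$$
(1-O(1/y))\,C_0\,\E\big[F(V,V')\,{\bf1}_{mm'\ {\rm squarefree}}\big],
$$
where $F(v,v')=\tau\e^{\sigma v}+\tau\e^{\sigma v'}+\sigma\e^{-\tau(v+v')}$.
We have $F\ge1$, with equality only at the origin, and $F$ tends to infinity at
infinity. So its minimum $F_0$ on $(\Z+\frac12)^2$ exceeds $1$, proving
\eqref{eq:osc}.
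\end{proof}

\section{Numerical bounds}\label{sec:num}

We now prove the numerical assertions in Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. To five decimal places,
$$
C_1=1.02635,\qquad C_2=1.29502,\qquad \e^{-\eta\gamma}C_0=2.11586.
$$
By \eqref{eq:Psi}, Lemma~\ref{lem:entropy}, and \eqref{eq:G},
$$
\Psi(\theta)>2.1158\,\e^{0.0163}>2.15\qquad\hbox{for all }\theta.
$$

For an upper bound we count prime factors as though $4$, and not $2$, were prime.
Let
$$
f(m)=\lfloor v_2(m)/2\rfloor+\sum_{p>2}v_p(m).
$$
Then $f\ge0$ and $f(mm')\ge f(m)+f(m')$. Since $\gcd(u,\ell_w)\gcd(v,\ell_w)$
divides $\gcd(uv,\ell_w^2)$, the pair
$$
t_1(d)=-f(\gcd(d,\ell_w)),\qquad t_2(d)=-f(d)
$$
is admissible for $q=\ell_w^2$. For this pair $U_i$ is a product over $p\le w$ of
factors $1+O(p^{-2})$, uniformly in $w$. Passing to the limit in each factor, we
see that $U_i\to H(z_i)$ as $w\to\infty$, where
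$$
H(z)=\frac32\cdot\frac{2^{-z}}{1-z/4}
\prod_{p>2}\Big(1-\frac1p\Big)^z\Big(1-\frac zp\Big)^{-1}.
$$
Hence $\Phi(\theta)\le C_1z_1^\theta H(z_1)+C_2z_2^{2\theta}H(z_2)$ for all real
$\theta$. Expanding $\log H$ in terms of the sums $\sum_pp^{-j}$ with $j\ge2$
(cf.\ the table in \cite[Section 4]{KLP1}), we find $H(z_1)\approx1.09436$ and
$H(z_2)\approx0.96026$. By \eqref{eq:amgm},
\begin{equation}\label{eq:kstar}
\kappa\le\kappa^*:=\e^{-\eta\gamma}C_0H(z_1)^{2\tau}H(z_2)^{\sigma}\approx2.2015.
\end{equation}
Finally, every $\theta$ is congruent modulo $1$ to a number within $1/2$ of the
minimizing value in \eqref{eq:amgm}. Therefore
$$
\Psi(\theta)\le\kappa^*\max_{|s|\le1/2}
\big(2\tau\e^{-\sigma s}+\sigma\e^{2\tau s}\big)<1.031\,\kappa^*<2.27.
$$

The sets of \cite{KLP1,KLP2} correspond to taking $f(m)=\sum_pv_p(m)$. With that
choice the same calculation gives about $2.233$ in place of $\kappa^*$.

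\section{Densities and further problems}\label{sec:dens}

For $0\le u<1$ let $\NN(u)=\{n:D(n)>u\}$. It is shown in \cite[Section 5]{KLP1}
that $\NN(u)$ has a positive logarithmic density $\delta(u)$, and that
$\log_2(1/\delta(u))\ll(1-u)^{-1/\eta}$ as $u\to1^-$. We can now give the
asymptotic relation between $u$ and $\delta(u)$. Write
$$
\Delta(x)=\frac{\Psi(\frac\e4\log_3x)}{(\log_2x)^\eta\sqrt{\log_3x}}.
$$

\begin{prop}
As $u\to1^-$ we have $1-u\sim\Delta(1/\delta(u))$. In particular,
$$
\log_2\frac1{\delta(u)}\asymp
\bigg((1-u)\sqrt{\log\frac1{1-u}}\,\bigg)^{-1/\eta}.
$$
\end{prop}
\begin{proof}
There are $O(\sqrt Y)$ squarefull numbers up to $Y$, so the integers $n$ with
$n^*>Y$ have upper density $O(Y^{-1/2})$. By Theorem~\ref{thm:all}, the least
value of $n^*$ on $\NN(u)$ tends to infinity as $u\to1^-$. Hence
$x=1/\delta(u)\to\infty$.

The set $\NN(u)$ contains all multiples of its members, so it has no member
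$n\le x/2$. Theorem~\ref{thm:main} gives $1-u\le(1+o(1))\Delta(x/2)$. On the other
hand, taking $Y=x^3$ shows that for large $x$ some $n\in\NN(u)$ has $n^*\le x^3$.
The last sentence of Theorem~\ref{thm:main} then gives
$1-u\ge(1+o(1))\Delta(x^3)$. Since $\Psi$ is Lipschitz and bounded away from $0$,
we have $\Delta(x/2)\sim\Delta(x)\sim\Delta(x^3)$. This proves the first
assertion, and the second follows from $\Psi\asymp1$.
\end{proof}

Two questions about $\Psi$ remain. Does equality hold in \eqref{eq:kstar}? Our
lower bound for $\kappa$ makes no use of the integrality of $t_1$ and $t_2$, and
we know of no admissible pairs that do better than those of
Section~\ref{sec:num}. Is $\Psi$ nonconstant? We expect so. By \eqref{eq:osc} the
functions $\Phi_q$ do oscillate when $q$ has no small prime factor, but we have
not proved this for the limit along $q=\ell_w^2$.

\end{document}
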